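\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\IP}{(\mathbf{I}-\mathbf{P})}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Gg}{\Gamma^{\mathrm{gain}}}

\begin{document}

\title[Vlasov-Maxwell-Boltzmann without Macroscopic Equations]
{The Vlasov-Maxwell-Boltzmann System in the Whole Space without
Macroscopic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Strain's theorem that the two-species
Vlasov-Maxwell-Boltzmann system for hard spheres has global solutions near a
Maxwellian in $\R^3$. The usual analysis of the macroscopic equations is
replaced by one observation: on the space of collision invariants, free
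transport is an elliptic operator in space and time.
\end{abstract}

\maketitle

\section{The Vlasov-Maxwell-Boltzmann System}

A dilute plasma of ions $(+)$ and electrons $(-)$ is described by densities
$F_\pm(t,x,v)\ge0$ and an electromagnetic field $[E(t,x),B(t,x)]$, where
$t\ge0$ and $x,v\in\R^3$. With the physical constants set equal to one, as in
\cite{S}, the densities obey
\begin{equation}\label{vlasov}
\{\partial_t+v\cdot\nabla_x\pm(E+v\times B)\cdot\nabla_v\}F_\pm
=Q(F_\pm,F_++F_-).
\end{equation}
The field solves Maxwell's equations
\begin{gather}
\partial_tE-\nabla_x\times B=-\mathcal J,\qquad
\partial_tB+\nabla_x\times E=0,\label{maxwell}\\
\nabla_x\cdot E=\rho,\qquad\nabla_x\cdot B=0,\label{constraint}
\end{gather}
with charge $\rho=\int(F_+-F_-)\,dv$ and current
$\mathcal J=\int v(F_+-F_-)\,dv$. The particles collide as hard spheres:
\begin{gather*}
Q(F_1,F_2)=\int_{\R^3\times S^2}|(u-v)\cdot\omega|
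\{F_1(v')F_2(u')-F_1(v)F_2(u)\}\,du\,d\omega,\\
v'=v-[(v-u)\cdot\omega]\omega,\qquad u'=u+[(v-u)\cdot\omega]\omega.
\end{gather*}

Guo \cite{G03} obtained global solutions near the Maxwellian
$\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ in a periodic box. Strain \cite{S} settled the
problem in the whole space, building on \cite{G03} and on Guo's treatment of
the Boltzmann equation in $\R^3$ \cite{G04}. Duan and Strain \cite{DS}
revisited the energy estimates and found the optimal decay rates, and Li, Yang
and Zhong \cite{LYZ} combined such estimates with a spectral analysis. Soft
potentials are treated in \cite{DLYZ}. In a periodic box, Jiang and Luo
\cite{JL} proved bounds which are uniform in the Knudsen number, in norms
without time derivatives.

The common difficulty is that collisions do not damp the fluid part of the
solution. As far as we know, the existing energy proofs all recover this part
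from a system of equations for individual velocity moments. This is done
through Guo's macroscopic equations, or through interaction functionals in the
spirit of Kawashima's thirteen moments \cite{K}.

This article proves the theorem of \cite{S} without such a system. We first
write the equations for the perturbation. Let $F_\pm=\mu+\sqrt\mu f_\pm$ and
\begin{gather*}
f=[f_+,f_-],\qquad U=[f,E,B],\qquad M=[\sqrt\mu,\sqrt\mu],\qquad
q_1=[1,-1],\\
q=\mathrm{diag}(1,-1),\qquad \T=\partial_t+v\cdot\nabla_x,\qquad
A_U=q(E+v\times B)\cdot\nabla_v.
\end{gather*}
For pairs $w=[w_+,w_-]$ and $z=[z_+,z_-]$ put $\bar z=z_++z_-$ and
\[
\Gamma_\pm(w,z)=\mu^{-1/2}Q(\sqrt\mu\,w_\pm,\sqrt\mu\,\bar z),\qquad
Lw=-\Gamma(w,M)-\Gamma(M,w).
\]
Then \eqref{vlasov} becomes
\begin{equation}\label{vb}
\T f-(E\cdot v)\sqrt\mu\,q_1+Lf=h(U,f),
\end{equation}
where all the quadratic terms are collected in the bilinear expression
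\[
h(U,w)=-A_Uw+\tfrac q2(E\cdot v)w+\Gamma(w,f).
\]
The collision frequency $\nu(v)=4\pi\int|v-u|\mu(u)\,du$ is comparable to
$1+|v|$, and its derivatives of positive order are bounded.

Let $\PP$ be the orthogonal projection of $L^2(\R^3_v;\R^2)$ onto the space of
collision invariants
\[
\cN=\mathrm{span}\{[\sqrt\mu,0],\ [0,\sqrt\mu],\ v_1M,\ v_2M,\ v_3M,\
|v|^2M\}.
\]
Collisions conserve mass, momentum and energy, so $\PP\Gamma(w,w)=0$. The only
estimate that we quote from kinetic theory is the classical spectral gap for
hard spheres (see \cite{ABT,G03}, and \cite{DJMZ} for a constructive proof):
\emph{$L$ is symmetric, its null space is $\cN$, and there is $\delta>0$ such
that}
\begin{equation}\label{gap}
\int_{\R^3}Lw\cdot w\,dv\ge\delta\int_{\R^3}\nu\,|\IP w|^2\,dv
\qquad\text{whenever }\sqrt\nu\,w\in L^2(\R^3_v;\R^2).
\end{equation}
The hydrodynamic and microscopic parts of a solution are denoted by
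\[
p=\PP f,\qquad g=\IP f.
\]

\section{Notation and Main Results}

We write $|\cdot|_2$ for the norm of $L^2_v$ and $\|\cdot\|$ for that of
$L^2_{x,v}$ or $L^2_x$, with inner product $(\cdot,\cdot)$. A subscript $\nu$
or $1/\nu$ indicates a weight in the measure. For example
$|w|_\nu=|\sqrt\nu\,w|_2$, and $|(w,z)|\le\|w\|_{1/\nu}\|z\|_\nu$. We set
$|U|_2^2=|f|_2^2+|E|^2+|B|^2$ and $\|U\|^2=\int|U|_2^2\,dx$.

For a multi-index $\gamma=(\alpha,\beta)$, the derivative
$\partial^\gamma=\partial^\alpha_\beta$ has order $\alpha$ in $(t,x)$ and order
$\beta$ in $v$. Fix an integer $N\ge4$. Positive constants $c,C$ depend only on
$N$. Let
\[
\|U\|_N^2=\sum_{|\gamma|\le N}\|\partial^\gamma U\|^2,\qquad
\|w\|_{N,\nu}^2=\sum_{|\gamma|\le N}\|\partial^\gamma w\|_\nu^2 .
\]
These norms contain time derivatives, which at $t=0$ are computed from the data
by means of \eqref{vb} and \eqref{maxwell}. A \emph{solution} is a solution of
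\eqref{vb}, \eqref{maxwell}, \eqref{constraint} with $\|U\|_N\in L^\infty_t$
and $\|f\|_{N,\nu}\in L^2_t$ on bounded time intervals. We will see that each
$\partial^\gamma U$, $|\gamma|\le N$, is then continuous in time with values in
$L^2$. In particular $U$ is $C^1$ if $N\ge5$.

Following \cite{S}, an \emph{instant energy functional} is a functional with
\[
c\|U(t)\|_N^2\le\cE(t)\le C\|U(t)\|_N^2,
\]
and the \emph{dissipation rate} is
\[
\cD(t)=\|E(t)\|^2+\sum_{0<|\alpha|\le N}\|\partial^\alpha f(t)\|_\nu^2
+\|g(t)\|_{N,\nu}^2 .
\]

\begin{theorem}[Strain \cite{S}]\label{main}
There are an instant energy functional $\cE$ and a number $\epsilon_0>0$ with
the following property. If the data $[f_0,E_0,B_0]$ satisfy
\eqref{constraint}, $\mu+\sqrt\mu f_{0,\pm}\ge0$ and $\cE(0)\le\epsilon_0$,
then they generate a unique global solution. For all $t\ge0$ it satisfies
$\mu+\sqrt\mu f_\pm\ge0$ and
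\[
\cE(t)+\int_0^t\cD(s)\,ds\le\cE(0).
\]
\end{theorem}

The gap \eqref{gap} controls only $g$. The heart of the proof is that $g$ in
turn controls
\[
\cH=\sum_{|\alpha|<N}\left\{\|\nabla_{t,x}\partial^\alpha p\|^2
+\|\partial^\alpha E\|^2\right\}.
\]

\begin{theorem}\label{positive}
There is a functional $\cG(t)$, determined by the functions
$\partial^\alpha p(t)$, $|\alpha|<N$, such that
$|\cG(t)|\le C\sum_{|\alpha|\le N}\|\partial^\alpha f(t)\|^2$ and every
solution satisfies
\[
\cG(t_2)-\cG(t_1)+c\int_{t_1}^{t_2}\cH\,dt\le
C\int_{t_1}^{t_2}\Big\{\sum_{|\alpha|\le N}\|\partial^\alpha g\|_\nu^2
+\|U\|_N^2\,\cD\Big\}dt\qquad(t_1\le t_2).
\]
\end{theorem}

The sum on the right is at most
$\delta^{-1}\sum(L\partial^\alpha f,\partial^\alpha f)$. Thus
Theorem~\ref{positive} expresses the positivity of $L$ along solutions, and it
takes the place of \cite[Theorem~2 and Lemma~6]{S}. Its proof starts, as in
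\cite{G03,S}, by writing \eqref{vb} in the form
\begin{equation}\label{split}
W+(\T+L)g=h(U,f),\qquad W=\T p-(E\cdot v)\sqrt\mu\,q_1 .
\end{equation}
In those papers $W$ is expanded in a basis of polynomials in $v$. This produces
five families of macroscopic equations, from which the velocity, the
temperature, the densities and $E$ are estimated one after another.

We take the $L^2$ norm of $W$ instead. Gauss's law gives
\[
\|W\|^2=\|\T p\|^2+2\|E\|^2+2\|\rho\|^2 .
\]
The symbol $\tau+v\cdot\xi$ of $\T$ annihilates no nonzero function of $v$
unless $(\tau,\xi)=0$. Since $\cN$ has finite dimension, $\T p$ therefore
controls all of $\nabla_{t,x}p$ in $L^2(\R_t\times\R^3_x\times\R^3_v)$. The
boundary term $\cG$ needed on a finite time interval is defined by an infimum
and never has to be computed.

Two further economies shorten the rest of the proof. One product estimate,
Lemma~\ref{nonlinear}, replaces \cite[Lemmas~5 and~7]{S} and the separate
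estimates of the force terms. Also, velocity derivatives of $L$ are handled by
\eqref{gap} and Leibniz's rule, so the compactness estimate for derivatives of
$\nu-L$ in \cite[Lemma~2]{S} is not needed.

Several ideas are borrowed. The energy method, the iteration for local
solutions, and the use of Gauss's law to get a favorable sign go back to Guo
\cite{G02,G03}. From \cite{S} we keep the choice of $\cD$, the restriction of
velocity derivatives to $g$, and the use of $\|E\|$ and of the homogeneous
Sobolev inequality in the lowest order terms. Differentiating $L$ by Leibniz's
rule is familiar from the non-cutoff theory, for instance \cite{GS}. The
nondegeneracy of $\tau+v\cdot\xi$ is the mechanism of velocity averaging
\cite{GLPS}. The closest relatives of Section~\ref{s:positivity} known to us
concern linear equations with a single conservation law. They are the
macroscopic coercivity condition of \cite{DMS} and the space-time inequalities
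of \cite{AAMN,DHHM}. The infimum which defines $\cG$ is Willems's ``required
supply'' from control theory \cite{W}.

Section~\ref{s:local} contains the bilinear estimates and the local theory.
Theorem~\ref{positive} is proved in Section~\ref{s:positivity}, and
Theorem~\ref{main} in Section~\ref{s:global}.

\section{Basic Estimates and Local Solutions}\label{s:local}

For a Schwartz function $m$ on $\R^3$ define
\begin{align*}
\Gg_m(w,z)(v)&=\int|(u-v)\cdot\omega|\,m(u)\,w(v')\bar z(u')\,du\,d\omega,\\
\lambda_m(z)(v)&=\int|(u-v)\cdot\omega|\,m(u)\,\bar z(u)\,du\,d\omega,
\end{align*}
and omit the subscript when $m=\sqrt\mu$. Because
$\mu(v')\mu(u')=\mu(v)\mu(u)$, we have $\Gamma(w,z)=\Gg(w,z)-\lambda(z)w$.
Also $\nu=\lambda(M)$. The following bounds are of a classical type.

\begin{lemma}\label{collision}
For $|\beta|\le N$,
\begin{gather}
|\partial_\beta\Gg(w,z)|_{1/\nu}\le C\sum_{\beta_1+\beta_2\le\beta}
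|\partial_{\beta_1}w|_2|\partial_{\beta_2}z|_2,\label{gain}\\
|\partial_\beta\lambda(z)(v)|\le C\nu(v)\sum_{\beta_1\le\beta}
|\partial_{\beta_1}z|_2,\label{loss}\\
|Lw|_{1/\nu}\le C|w|_\nu,\qquad
|\partial_\beta Lw-L\partial_\beta w|_{1/\nu}\le
C\sum_{|\beta_1|<|\beta|}|\partial_{\beta_1}w|_\nu.\label{comm}
\end{gather}
\end{lemma}

\begin{proof}
We first prove \eqref{gain} and \eqref{loss} for $\beta=0$ and any $m$, with
constants depending on $m$. The Cauchy-Schwarz inequality gives \eqref{loss},
and also
\[
|\Gg_m(w,z)(v)|^2\le C\nu(v)\int|(u-v)\cdot\omega|\,|m(u)|\,
|w(v')|^2|z(u')|^2\,du\,d\omega .
\]
For fixed $\omega$, the map $(v,u)\mapsto(v',u')$ is an orthogonal involution
which preserves $|(u-v)\cdot\omega|$. Hence
\[
|\Gg_m(w,z)|_{1/\nu}^2\le C\iint|w(v)|^2|z(u)|^2
\Big\{\int_{S^2}|(u-v)\cdot\omega|\,|m(u')|\,d\omega\Big\}du\,dv .
\]
As $\omega$ runs over $S^2$, the point $u'$ covers twice the sphere $\Sigma$
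with diameter $[u,v]$. If $R$ is the radius of $\Sigma$, its area element is
$dS=2R|(u-v)\cdot\omega|\,d\omega$. So the expression in braces equals
$R^{-1}\int_\Sigma|m|\,dS$. This is bounded, because $\Sigma$ meets each unit
cube in area at most $C\min(1,R^2)\le CR$ and $m$ decays rapidly.

Translating $m$, $w$ and $z$ by the same vector translates $\Gg_m(w,z)$ and
$\lambda_m(z)$. Therefore $\partial_\beta$ distributes over $m$, $w$ and $z$ by
Leibniz's rule, and \eqref{gain}, \eqref{loss} follow. Apply the same rule to
$Lw=-\Gamma(w,M)-\Gamma(M,w)$. The terms in which every derivative falls on $w$
add up to $L\partial_\beta w$, and \eqref{comm} follows.
\end{proof}

Sobolev's inequality in $\R^3_x$, applied for each $v$, gives
\begin{equation}\label{sobolev}
\sup_x|w|_2\le C\left(\|\nabla_xw\|+\|\nabla_x^2w\|\right),
\qquad w\in H^2_xL^2_v .
\end{equation}
Suppose that $|\gamma_1|,|\gamma_2|\le N$ and $|\gamma_1|+|\gamma_2|\le N+1$.
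As $N\ge4$, one of the two orders is at most $N-2$. Using \eqref{sobolev} on
that factor we get, for any weight $\theta$ independent of $x$,
\begin{equation}\label{product}
\big\|\,|\partial^{\gamma_1}U|_2\,|\theta\,\partial^{\gamma_2}w|_2\big\|
\le C\|U\|_N\sum_{|\gamma|\le N}\|\theta\,\partial^\gamma w\| .
\end{equation}

\begin{lemma}\label{nonlinear}
Let $|\gamma|\le N$, and let $w$ be either $f$ or $g$. Then
\[
\|\partial^\gamma h(U,f)+A_U\partial^\gamma w\|_{1/\nu}
\le C\|U\|_N\sqrt{\cD}.
\]
If $|\gamma|<N$, the same holds with $w=0$.
\end{lemma}

\begin{proof}
For any pair $z(t,x,v)$, Leibniz's rule and Lemma~\ref{collision} give
\begin{equation}\label{leibniz}
|\partial^\gamma h(U,z)+A_U\partial^\gamma z|_{1/\nu}
\le C\sum|\partial^{\gamma_1}U|_2\,|\partial^{\gamma_2}z|_\nu ,
\end{equation}
summed over $\gamma_1,\gamma_2$ as in \eqref{product}. Indeed, the only term
with $|\gamma|+1$ derivatives on $z$ has been cancelled. We use this in
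$h(U,f)=h(U,g)+h(U,p)$.

For $z=g$, the $L^2_x$ norm of \eqref{leibniz} is at most
$C\|U\|_N\|g\|_{N,\nu}$ by \eqref{product}. If $|\gamma|<N$, this also bounds
$\|A_U\partial^\gamma g\|_{1/\nu}$.

For $z=p$, velocity derivatives and weights cost nothing, since $\cN$ is a
finite dimensional space of Schwartz functions. So both \eqref{leibniz} and
$|A_U\partial^\gamma p|_{1/\nu}$ are bounded by sums of terms
$C|\partial^{\gamma_1}U|_2|\partial^\alpha p|_2$ with
$|\gamma_1|,|\alpha|\le N$ and $|\gamma_1|+|\alpha|\le N+1$. Apply
\eqref{sobolev} to the second factor if $|\alpha|\le N-2$, and to the first
factor otherwise. In both cases $p$ carries at least one derivative, so the
$L^2_x$ norm is at most
$C\|U\|_N\sum_{0<|\alpha|\le N}\|\partial^\alpha p\|\le C\|U\|_N\sqrt\cD$.
\end{proof}

Our energy identities rest on a standard property of linear transport. Let
$E,B\in L^\infty_tW^{1,\infty}_x$. If $\|w\|_\nu$ and $\|(\T+A_U)w\|_{1/\nu}$
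are in $L^2_t$, then $w\in C_tL^2$ and
\begin{equation}\label{transport}
\tfrac12\tfrac d{dt}\|w\|^2=((\T+A_U)w,w).
\end{equation}
(Cut off to $|v|\le R$ with a radial function, integrate along the measure
preserving characteristics, and let $R\to\infty$.) By Lemmas~\ref{collision}
and~\ref{nonlinear}, this applies to $\partial^\gamma f$ for any solution and
$|\gamma|\le N$. The unitary group of Maxwell's equations does the same for
$\partial^\alpha[E,B]$. This gives the continuity in time stated earlier.

For local existence, \cite{S} refers to the argument of \cite[Theorem~4]{G03}.
That theorem is stated in a periodic box, so we include a proof. Only the
statement is used afterwards.

\begin{lemma}\label{local}
There are $\epsilon_1,t_*,C_1>0$ such that data satisfying \eqref{constraint}
and $\|U(0)\|_N\le\epsilon_1$ generate a unique solution on $[0,t_*]$. It obeys
$\|U(t)\|_N\le C_1\|U(0)\|_N$. If $F_\pm\ge0$ initially, then $F_\pm\ge0$ on
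$[0,t_*]$.
\end{lemma}

\begin{proof}
Write \eqref{vb} as $(\T+\nu)f=h_0(U,f)+Z(U)$, where
\begin{align*}
h_0(U,w)&=-A_Uw+\tfrac q2(E\cdot v)w-\lambda(f)w,\\
Z(U)&=\Gg(f,M)+\Gg(M+f,f)-\lambda(f)M+(E\cdot v)\sqrt\mu\,q_1 .
\end{align*}
By Lemma~\ref{collision} and \eqref{product},
$\|\partial^\gamma Z(U)\|_{1/\nu}\le C\|U\|_N$ when $|\gamma|\le N$ and
$\|U\|_N\le1$. Given $U^n$, let $U^{n+1}$ have the given data and solve
\begin{equation}\label{iterate}
(\T+\nu)f^{n+1}=h_0(U^n,f^{n+1})+Z(U^n),
\end{equation}
together with \eqref{maxwell} for the current of $f^n$. Start from
\[
U^0(t)=\sum_{k=0}^N\frac{t^k}{k!}\,\zeta(t\Lambda)\,\partial_t^kU(0).
\]
Here $\zeta\in C_c^\infty(\R)$ equals $1$ near $0$, and
$\Lambda=(1-\Delta)^{1/2}$ acts in $(x,v)$ on $f$ and in $x$ on the field. Then
$U^0$ has the prescribed time derivatives at $t=0$. Since
$|\partial_t^j\{t^k\zeta(t\ell)\}|\le C\ell^{j-k}$ for $\ell\ge1$, we have
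$\|U^0(t)\|_N\le r:=C_1\|U(0)\|_N$ for some $C_1\ge2$.

\emph{Bounds.} Assume that $\|U^n\|_N\le r$ and that $U^n$ has the prescribed
time derivatives at $t=0$. If $\epsilon_1$ is small then $|E^n|\le1$. So
\eqref{iterate} is a linear transport equation along whose characteristics
$|v|$ changes at rate at most one. On bounded sets of velocities its
coefficients are bounded, and the usual $H^N$ theory, with products estimated
by \eqref{product}, gives $f^{n+1}\in C_tH^N(\{|v|<R\})$ for every $R$. The
equation then shows that all $\partial^\gamma f^{n+1}$, $|\gamma|\le N$, lie in
$C_tL^2(\{|v|<R\})$, and that $U^{n+1}$ again has the prescribed time
derivatives at $t=0$.

Let $\chi=\chi_0(|v|+t-R)$, where $\chi_0$ decreases smoothly from $1$ to $0$
on $[0,1]$ and is constant on either side. Then $(\T+A_{U^n})\chi\le0$. Put
\[
Y=\|[E^{n+1},B^{n+1}]\|_N^2+\sum_{|\gamma|\le N}\|\chi\partial^\gamma f^{n+1}\|^2,
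\qquad Y_\nu=\sum_{|\gamma|\le N}\|\chi\partial^\gamma f^{n+1}\|_\nu^2 .
\]
Apply $\partial^\gamma$ to \eqref{iterate} and test with
$\chi^2\partial^\gamma f^{n+1}$. The commutator of $\partial^\gamma$ with
$\T+\nu$ contributes at most $CY$. Since $h_0(U^n,\cdot)$ is local in $v$, the
terms it produces other than $-A_{U^n}\partial^\gamma f^{n+1}$ contribute at
most $CrY_\nu$, by \eqref{loss} and \eqref{product} with $\theta=\chi\sqrt\nu$.
The source contributes at most $Cr\sqrt{Y_\nu}$. Adding the energy identity for
\eqref{maxwell}, we get $Y'+Y_\nu\le C(Y+r^2)$ for small $r$. Gronwall's
inequality and the limit $R\to\infty$ yield
\[
\|U^{n+1}(t)\|_N^2+\int_0^t\|f^{n+1}\|_{N,\nu}^2\,ds
\le e^{Ct}\left(\tfrac14+Ct\right)r^2\le r^2
\]
for $t\le t_*$, if $t_*$ is small. This closes the induction.

\emph{Convergence and uniqueness.} The difference $d=f^{n+1}-f^n$ satisfies
\[
(\T+\nu)d-h_0(U^n,d)=h_0(U^n-U^{n-1},f^n)+Z(U^n)-Z(U^{n-1}).
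\]
By Lemma~\ref{collision} and \eqref{sobolev}, the norm $\|\cdot\|_{1/\nu}$ of
the right side is at most $C(1+\|f^n\|_{N,\nu})\|U^n-U^{n-1}\|$. So
\eqref{transport} and \eqref{maxwell} give
\[
\sup_{[0,t_*]}\|U^{n+1}-U^n\|^2\le C(t_*+r^2)\sup_{[0,t_*]}\|U^n-U^{n-1}\|^2 .
\]
For small $t_*$ and $\epsilon_1$ the iterates converge in $C_tL^2$. The limit
inherits their bounds and solves \eqref{vb} and \eqref{maxwell}. The
constraints \eqref{constraint} persist because \eqref{vlasov} implies
$\partial_t\rho+\nabla_x\cdot\mathcal J=0$. A second solution which agrees with
this one at some time remains small for a short while, by continuity. The same
difference estimate shows that the two agree during that while. Uniqueness
follows.

\emph{Positivity.} The pair $\Phi=M+f=\mu^{-1/2}[F_+,F_-]$ solves
\[
(\T+A_U+\sigma)\Phi=\Gg(\Phi,\Phi),\qquad
\sigma=\nu+\lambda(f)-\tfrac q2E\cdot v\ge\tfrac12\nu .
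\]
Working componentwise, let $\psi=\max(-\Phi,0)\le|f|$. By the chain rule,
\[
(\T+A_U+\sigma)\psi\le\Gg(|\Phi|,\psi)+\Gg(\psi,|\Phi|).
\]
Since $\sup_x|\Phi|_2\le C$, \eqref{transport} and \eqref{gain} give
$\frac d{dt}\|\psi\|^2+\|\psi\|_\nu^2\le C\|\psi\|\,\|\psi\|_\nu$. Hence
$\psi(0)=0$ implies $\psi\equiv0$.
\end{proof}

\section{Positivity from Space-Time Ellipticity}\label{s:positivity}

The two lemmas of this section concern arbitrary functions $\varphi(t,x)$ with
values in $\cN$. They make no use of the equation.

\begin{lemma}\label{elliptic}
There is $c_0>0$ such that every $\varphi\in H^1(\R\times\R^3;\cN)$ satisfies
\[
\int_\R\|\T\varphi\|^2\,dt\ge c_0\int_\R\|\nabla_{t,x}\varphi\|^2\,dt .
\]
\end{lemma}

\begin{proof}
If $(\tau,\xi)\ne0$, then $\tau+v\cdot\xi\ne0$ for almost every $v$. So the
continuous function $|(\tau+v\cdot\xi)\phi|_2^2$ has a positive minimum $c_0$
on the compact set where $\tau^2+|\xi|^2=1$, $\phi\in\cN$ and $|\phi|_2=1$. By
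homogeneity,
\[
|(\tau+v\cdot\xi)\phi|_2^2\ge c_0(\tau^2+|\xi|^2)\,|\phi|_2^2
\qquad\text{for all }(\tau,\xi)\in\R^4,\ \phi\in\cN .
\]
Apply this to the real and imaginary parts of the Fourier transform
$\hat\varphi(\tau,\xi)$, and use Plancherel's theorem.
\end{proof}

To pass to a finite time interval, set
\[
I_{t_1}^{t_2}(\varphi)=\int_{t_1}^{t_2}
\left\{\|\T\varphi\|^2-c_0\|\nabla_{t,x}\varphi\|^2\right\}dt ,
\]
and for $\phi\in H^1(\R^3;\cN)$ define
\[
G(\phi)=\inf\left\{I_{-\infty}^0(\varphi):\
\varphi\in H^1((-\infty,0)\times\R^3;\cN),\ \varphi(0)=\phi\right\}.
\]

\begin{lemma}\label{storage}
We have $|G(\phi)|\le C(\|\phi\|^2+\|\nabla_x\phi\|^2)$. If
$\varphi\in H^1((t_1,t_2)\times\R^3;\cN)$ and
$\varphi(t_1),\varphi(t_2)\in H^1(\R^3;\cN)$, then
\[
G(\varphi(t_2))-G(\varphi(t_1))\le I_{t_1}^{t_2}(\varphi).
\]
\end{lemma}

\begin{proof}
Recall that $H^1$ functions on adjacent time intervals with the same trace join
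to form an $H^1$ function. The competitor $e^t\phi$ gives the upper bound for
$G(\phi)$. For the lower bound, continue any competitor $\varphi$ to $t>0$ by
$e^{-t}\phi$. Lemma~\ref{elliptic} gives
\[
I_{-\infty}^0(\varphi)\ge-I_0^\infty(e^{-t}\phi)
\ge-C(\|\phi\|^2+\|\nabla_x\phi\|^2).
\]
Finally, any competitor for $G(\varphi(t_1))$, followed by the given path
$\varphi$, is after translation in time a competitor for $G(\varphi(t_2))$.
Taking the infimum proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
The form of $\cN$ shows that $p_+-p_-=\rho\sqrt\mu$. Hence, by
\eqref{constraint},
\[
(\T p,(E\cdot v)\sqrt\mu\,q_1)
=\iint(\partial_t\rho+v\cdot\nabla_x\rho)(E\cdot v)\mu\,dv\,dx
=\int E\cdot\nabla_x\rho\,dx=-\|\rho\|^2 .
\]
The same computation holds after applying $\partial^\alpha$ with $|\alpha|<N$.
Expanding the square in the definition \eqref{split} of $W$, we obtain
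\[
\|\partial^\alpha W\|^2=\|\T\partial^\alpha p\|^2
+2\|\partial^\alpha E\|^2+2\|\partial^\alpha\rho\|^2 .
\]
Let $\cG(t)=\sum_{|\alpha|<N}G(\partial^\alpha p(t))$. Lemma~\ref{storage},
with $\varphi=\partial^\alpha p$, gives the stated bound on $|\cG|$ and
\[
\cG(t_2)-\cG(t_1)+\min(c_0,2)\int_{t_1}^{t_2}\cH\,dt
\le\int_{t_1}^{t_2}\sum_{|\alpha|<N}\|\partial^\alpha W\|^2\,dt .
\]
As a function of $v$, each component of $\partial^\alpha W$ is $\sqrt\mu$ times
a polynomial of degree at most three. All norms on this space are equivalent.
So \eqref{split}, \eqref{comm} and Lemma~\ref{nonlinear} give, for
$|\alpha|<N$,
\begin{align*}
\|\partial^\alpha W\|\le C\|\partial^\alpha W\|_{1/\nu}
&\le C\|(\T+L)\partial^\alpha g\|_{1/\nu}+C\|\partial^\alpha h(U,f)\|_{1/\nu}\\
&\le C\|\nabla_{t,x}\partial^\alpha g\|_\nu+C\|\partial^\alpha g\|_\nu
+C\|U\|_N\sqrt\cD .\qedhere
\end{align*}
\end{proof}

\section{Global Existence}\label{s:global}

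It remains to combine Theorem~\ref{positive} with the basic energy estimates.

\begin{theorem}\label{energy}
There are an instant energy functional $\cE$ and a number $\epsilon_2>0$ such
that every solution with $\|U\|_N\le\epsilon_2$ on $[t_1,t_2]$ satisfies
\[
\cE(t_2)+\int_{t_1}^{t_2}\cD\,dt\le\cE(t_1).
\]
\end{theorem}

\begin{proof}
Assume that $\|U\|_N\le\epsilon_2\le1$. Put
$X_0=\sum_{|\alpha|\le N}\|\partial^\alpha U\|^2$ and
\[
X_k=\sum_{\substack{|\beta|=k\\|\alpha|\le N-k}}\|\partial^\alpha_\beta g\|^2
\quad(1\le k\le N),\qquad
D_k=\sum_{\substack{|\beta|=k\\|\alpha|\le N-k}}\|\partial^\alpha_\beta g\|_\nu^2
\quad(0\le k\le N).
\]

\emph{Derivatives in $t$ and $x$.} Let $|\alpha|\le N$. Maxwell's equations
give
\[
((\partial^\alpha E\cdot v)\sqrt\mu\,q_1,\partial^\alpha f)
=(\partial^\alpha E,\partial^\alpha\mathcal J)
=-\tfrac12\tfrac d{dt}\|\partial^\alpha[E,B]\|^2 .
\]
Together with \eqref{vb} and \eqref{transport}, this yields
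\[
\tfrac12\tfrac d{dt}\|\partial^\alpha U\|^2
+(L\partial^\alpha f,\partial^\alpha f)
=(\partial^\alpha h(U,f)+A_U\partial^\alpha f,\partial^\alpha f).
\]
If $\alpha\ne0$, then $\|\partial^\alpha f\|_\nu\le\sqrt\cD$, and the right
side is at most $C\epsilon_2\cD$ by Lemma~\ref{nonlinear}. If $\alpha=0$, split
the last factor as $g+p$. The part with $g$ is bounded in the same way. Since
$\PP\Gamma(f,f)=0$, the part with $p$ equals
\[
(\tfrac q2(E\cdot v)f,p)\le C\|f\|\,\|E\|\sup_x|p|_2\le C\epsilon_2\cD,
\]
where we used \eqref{sobolev}. By \eqref{gap} we conclude that
\begin{equation}\label{step0}
X_0'+2\delta D_0\le C\epsilon_2\cD .
\end{equation}

\emph{Derivatives in $v$.} Let $\gamma=(\alpha,\beta)$ with $|\beta|=k\ge1$ and
$|\gamma|\le N$. Applying $\partial^\gamma$ to \eqref{split} gives
\[
(\T+A_U+L)\partial^\gamma g
=-[\partial_\beta,\,v\cdot\nabla_x+L]\,\partial^\alpha g-\partial^\gamma W
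+\{\partial^\gamma h(U,f)+A_U\partial^\gamma g\},
\]
where the square bracket is a commutator. We bound $\|\cdot\|_{1/\nu}^2$ for
each of the three terms on the right. Commuting with $v\cdot\nabla_x$ trades
one $v$ derivative for one $x$ derivative. By this and \eqref{comm}, the first
term gives $C(D_0+\dots+D_{k-1})$. The second gives $C\cH$, by the definition
of $W$ and because $|\alpha|<N$. The third gives $C\epsilon_2^2\cD$ by
Lemma~\ref{nonlinear}.

Integration by parts in $v$ shows that
$\|\PP\partial^\gamma g\|_\nu\le C\|\partial^\alpha g\|$. So \eqref{gap}
implies
\[
(L\partial^\gamma g,\partial^\gamma g)\ge
\tfrac\delta2\|\partial^\gamma g\|_\nu^2-CD_0 .
\]
Testing the equation with $\partial^\gamma g$, and using \eqref{transport} and
Young's inequality, we find
\begin{equation}\label{stepk}
X_k'+\tfrac\delta2D_k\le C(\cH+D_0+\dots+D_{k-1})+C\epsilon_2\cD .
\end{equation}

\emph{The energy functional.} For $0<\kappa<1$ let
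\[
X=X_0+\kappa\,\cG+\sum_{k=1}^N\kappa^{k+1}X_k .
\]
Integrate \eqref{step0} and \eqref{stepk} in time, and add them and the
inequality of Theorem~\ref{positive} with these weights. The quantities
$D_0,\cH,D_1,\dots,D_N$ appear on the left with weights
$1,\kappa,\kappa^2,\dots,\kappa^{N+1}$. Each appears on the right only with
higher powers of $\kappa$. Fix $\kappa$ so small that these terms are absorbed
and $\kappa|\cG|\le X_0/2$. Then $X$ is comparable to $\|U\|_N^2$, because
$\|\partial^\alpha_\beta p\|\le C\|\partial^\alpha f\|$. Since
$\cD\le C(\cH+D_0+\dots+D_N)$, there is $c_1>0$ independent of $\epsilon_2$
such that
\[
X(t_2)+2c_1\int_{t_1}^{t_2}\cD\,dt\le X(t_1)+C\epsilon_2\int_{t_1}^{t_2}\cD\,dt .
\]
Choose $\epsilon_2$ with $C\epsilon_2\le c_1$, and set $\cE=X/c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The functional $\cE(t)$ depends only on the derivatives $\partial^\gamma U$ at
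time $t$, so $\cE(0)$ is determined by the data. Choose $\epsilon_0$ so that
$\cE\le\epsilon_0$ implies $\|U\|_N\le\min(\epsilon_1,\epsilon_2/C_1)$.
Lemma~\ref{local} gives a unique solution on $[0,t_*]$, with $F_\pm\ge0$ and
$\|U\|_N\le\epsilon_2$. Theorem~\ref{energy} gives the energy inequality on this
interval, and in particular $\cE(t_*)\le\epsilon_0$. We may therefore repeat
the argument on $[t_*,2t_*]$, and so on. The pieces join to form a solution,
since the time derivatives at each junction are determined by the equations.
Adding the energy inequalities completes the proof.
\end{proof}

\end{document}
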